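# Lines through a point: a short proof of the tight lower bound for integer programs with few constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knop, Pilipczuk and Wrochna proved that, under the Exponential Time Hypothesis, feasibility of an integer program with $k$ equality constraints and a $0/1$ matrix cannot be decided in time $2^{o(k\log k)}$. This holds even if the number of variables and the right-hand sides are $O(k\log k)$. We give a short proof of the full statement by a direct, deterministic reduction from 3-SAT. It rests on two facts: two points lie on at most one line, and the base-$d$ expansion of a number is its unique shortest representation as a sum of powers of $d$.

## 1. Introduction

Write $\mathbb N=\{0,1,2,\dots\}$ and $\log=\log_2$. In ILP Feasibility we are given $A\in\mathbb Z^{k\times\ell}$ and $b\in\mathbb Z^k$, and we ask whether $Az=b$ has a solution $z\in\mathbb N^\ell$.

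For $0/1$ matrices, Eisenbrand and Weismantel [5] and Jansen and Rohwedder [9] gave algorithms whose dependence on $k$ is $2^{O(k\log k)}$. Fomin, Panolan, Ramanujan and Saurabh [6] observed that the Exponential Time Hypothesis (ETH) excludes $2^{o(k)}$. The main theorem of Knop, Pilipczuk and Wrochna closed the gap.

**Theorem 1** ([10, Theorem 1]). *Assuming ETH, no algorithm solves all instances of ILP Feasibility with $A\in\{0,1\}^{k\times \ell}$, $b\in\mathbb N^k$ and $\ell,\|b\|_\infty=O(k\log k)$ in time $2^{o(k\log k)}$.*

### The previous proof

The original proof is the simplest one I know of, and recent work [4, 13] still cites it for this bound. It has four steps.

1. Reduce 3-SAT to a bounded-occurrence variant, using a theorem of Tovey [15].
2. Encode that variant by linear equations.
3. Compress the equations with a *detecting matrix*, obtained by adapting a recursive construction of Cantor and Mills [2]. This takes an induction on block matrices, the solution of two recurrences, and an interpolation between sizes for which the reader is referred to [2].
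4. Remove the coefficients larger than $1$ created by the compression, by simulating binary addition with carry variables.

As noted in [10], step 3 can instead use a probabilistic theorem of Grebinski and Kucherov [7], but the reduction then becomes randomized.

### What is new

The contribution is the proof, which has two ingredients.

- **A detecting matrix written down directly** (Section 2). Each column records a few lines through one point of a finite plane. Correctness follows from a single identity, with no recursion, interpolation or probability.
- **An encoding that keeps all coefficients in $\{0,1\}$** (Section 3). We express an arbitrary 3-CNF formula by three systems of equations, each of which uses every unknown at most once. Compressing the three systems separately cannot create a coefficient larger than $1$. Steps 1 and 4 are therefore not needed.

No lemma of [10] and no result on detecting matrices is used. We use only two outside results.

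- **Bertrand's postulate.** For every real $x\ge1$ there is a prime in $[x,2x]$.
- **The clause form of ETH** ([8]; see [3, Theorem 14.4]). Under ETH, 3-SAT with $m$ clauses cannot be solved in time $2^{o(m)}$. This is also the starting point of [10].

### Credit for ideas

The strategy of compressing equations with a detecting matrix is from [10], as is the use of an all-ones row to control an unbounded nonnegative vector. Signed combinations of rows that expose the weights $1,d,d^2,\dots$ appear in the Möbius-function construction of Lindström [11] and the Fourier construction of Bshouty [1]. There the resulting system is triangular and is decoded block by block, whereas here there are no cross terms. Linking the occurrences of a variable in a cycle is a standard device, used for example in [15]. I have not seen the construction from lines through a point elsewhere.

### The status of ETH

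Preprints from October 2026 report a refutation of ETH (see [14] and the account in [12]). If they are correct, Theorem 1 holds vacuously. We make no use of them. We prove the unconditional reduction behind Theorem 1, with the same asymptotic parameters as in [10].

**Theorem 2.** *Given a 3-CNF formula $\varphi$ with $m\ge2$ clauses, one can compute in deterministic polynomial time*
$$A\in\{0,1\}^{k\times 7m}\quad\text{and}\quad b\in\{0,\dots,3m\}^k,\qquad k=\Theta(m/\log m),$$
*such that $\varphi$ is satisfiable if and only if $Az=b$ has a solution $z\in\mathbb N^{7m}$.*

## 2. The detecting matrix

We need the following lemma only for $d=3$, but the general case has the same proof.

**Lemma 3.** *Given integers $2\le d\le n$, one can compute in time polynomial in $n$ a $0/1$ matrix $M$ with $n$ columns and $\Theta(n/\log_d n)$ rows such that*
$$Mu=Mv\ \Longrightarrow\ u=v\qquad\text{for all } u\in\mathbb N^n,\ v\in\{0,\dots,d-1\}^n .$$

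**Proof.** Put $t=n/\log_d n$ and choose a prime $q$ with $4t\le q^2\le16t$. Since $\log_d n\le4\sqrt n$, we have $q\ge n^{1/4}$, and therefore $q^2\log_d q\ge n$.

Consider the $q^2$ points of $\mathbb F_q^2$ and its $q^2$ non-vertical lines. Every point lies on one line of each slope $0,\dots,q-1$. Two distinct points lie on at most one common line.

*The matrix.* There is a column for each pair $(p,w)$, where $p$ is a point and $w\in\{1,d,d^2,\dots\}$ satisfies $w\le q$. This gives at least $q^2\log_d q\ge n$ columns. It suffices to prove the implication for this larger matrix, because deleting surplus columns amounts to padding $u$ and $v$ with zeros.

There is a row for each line, a row for each point, and one all-ones row. This gives $2q^2+1=\Theta(t)$ rows.

The *star* of $(p,w)$ consists of the $w$ lines through $p$ with slopes $0,\dots,w-1$. Apart from the all-ones row, column $(p,w)$ has a $1$ exactly in the rows of

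- the lines of its star, and
- the points on those lines, **except $p$ itself**.

*The identity.* Fix a point $r$. Add the rows of all lines through $r$ and subtract the row of $r$. The resulting entry in column $(p,w)$ is
$$
\begin{cases}
w-0=w & \text{if } r=p,\\
1-1=0 & \text{if } r\ne p \text{ and } r \text{ lies on a line of the star},\\
0-0=0 & \text{otherwise.}
\end{cases}
$$
The middle case holds because only one line contains both $p$ and $r$. Hence $Mu=Mv$ implies
$$
\sum_w w\,u_{r,w}=\sum_w w\,v_{r,w}\qquad\text{for every point } r. \tag{$*$}
$$

*Counting terms.* Among all ways to write a number as a sum of powers of $d$, the base-$d$ expansion is the unique one with the fewest terms. Indeed, any other way uses some power at least $d$ times, and $d$ copies of it can be replaced by one copy of the next power.

The right side of $(*)$ is a base-$d$ expansion, and the left side writes the same number as a sum of powers of $d$. So for every $r$,
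$$\sum_w u_{r,w}\ \ge\ \sum_w v_{r,w},$$
with equality only if $u_{r,w}=v_{r,w}$ for all $w$. By the all-ones row, the two sides have the same sum over all $r$. Thus equality holds for every $r$, and $u=v$. ∎

## 3. The reduction

**Proof of Theorem 2.** By repeating literals, we may assume that every clause has exactly three. Number the literal occurrences $1,\dots,n$, where $n=3m$, and view each clause as a set of three occurrences. Let $\sigma$ be a permutation of the occurrences with one cycle for each variable of $\varphi$, consisting of all occurrences of that variable.

*Three systems.* Introduce unknowns $x_i,\bar x_i\in\mathbb N$ for each occurrence $i$, and $s_C\in\mathbb N$ for each clause $C$. Let $z$ be the vector of these $7m$ unknowns. Let $f_i$ stand for $\bar x_i$ if occurrence $i$ is positive, and for $x_i$ if it is negated. Consider the equations
$$
\begin{aligned}
&(1)\qquad x_i+\bar x_i=1 &&\text{for each occurrence } i,\\
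&(2)\qquad x_i+\bar x_{\sigma(i)}=1 &&\text{for each occurrence } i,\\
&(3)\qquad s_C+\textstyle\sum_{i\in C}f_i=2 &&\text{for each clause } C.
\end{aligned}
$$

System (1) says that $x_i\in\{0,1\}$ and $\bar x_i=1-x_i$. Given this, system (2) says that $x_i=x_{\sigma(i)}$. So (1) and (2) together say exactly that the $x_i$ describe a truth assignment. Under that assignment, $f_i=1$ if and only if literal $i$ is false. The unknowns $s_C\in\mathbb N$ can then be chosen to satisfy (3) if and only if every clause has at most two false literals. Hence (1)–(3) have a common solution if and only if $\varphi$ is satisfiable.

Pad (3) with equations $0=0$ until it has $n$ equations, and write system $(j)$ as $B_jz=c_j$. By inspection:

- $B_j$ is a $0/1$ matrix with $n$ rows and **at most one $1$ in each column**;
- $c_j\in\{0,1,2\}^n$, and its entries sum to at most $3m$.

*Compression.* Take $M$ from Lemma 3 with $d=3$, and output
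$$
A=\begin{pmatrix}MB_1\\ MB_2\\ MB_3\end{pmatrix},\qquad
b=\begin{pmatrix}Mc_1\\ Mc_2\\ Mc_3\end{pmatrix}.
$$
For $z\in\mathbb N^{7m}$ we have $B_jz\in\mathbb N^n$. By Lemma 3, $MB_jz=Mc_j$ therefore holds if and only if $B_jz=c_j$. So $Az=b$ is feasible if and only if $\varphi$ is satisfiable.

Every column of $MB_j$ is either zero or a column of $M$, so $A$ is a $0/1$ matrix. Every entry of $Mc_j$ is the sum of a subset of the entries of $c_j$, so it lies in $\{0,\dots,3m\}$. Finally, $A$ has three times as many rows as $M$, so $k=\Theta(m/\log m)$. The construction is deterministic and takes polynomial time. ∎

**Proof of Theorem 1.** The instances of Theorem 2 satisfy $k\log k=\Theta(m)$, and hence $\ell,\|b\|_\infty=O(k\log k)$. Solving them in time $2^{o(k\log k)}$ would solve 3-SAT in time $2^{o(m)}$, contradicting ETH. ∎

## 4. Remarks

These remarks are not needed for the proof.

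**Other forms of the bound.** On our instances, $(\ell+\|b\|_\infty)^{o(k)}=2^{o(k\log k)}$. So time $2^{o(k\log k)}(\ell+\|b\|_\infty)^{o(k)}$ is also excluded, as stated in the abstract of [10].

The variant with $A\in\{-1,0,1\}^{k\times\ell}$ and $b\in\{0,1\}^k$ follows just as it does in [10]. Add unknowns $e$ and $y_0,\dots,y_{\lfloor\log 3m\rfloor}$ with the equations $e=1$ and $y_i-e-\sum_{j<i}y_j=0$, which force $y_i=2^i$. Then write each original right-hand side as a sum of distinct $y_i$ and move it to the left. This adds $O(\log m)$ rows and columns.

**Lemma 3 has optimal order.** Its matrix has at most $32n/\log_d n+1$ rows, for all $2\le d\le n$. Conversely, a $0/1$ matrix with $h$ rows takes at most $(n(d-1)+1)^h\le n^{2h}$ values on $\{0,\dots,d-1\}^n$. Injectivity therefore forces $h\ge n/(2\log_d n)$. The corresponding deterministic lemma of [10] uses $(d+o(1))\,n/\log_d n$ rows. Its constant is better for small $d$, but Lemma 3 removes the factor $d$.

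**Content without ETH.** By Theorem 2, a $2^{O(k)}$-time algorithm for the instances of Theorem 1 would solve 3-SAT in time $2^{O(m/\log m)}$. This would improve on the bound $2^{O(m/\sqrt{\log m})}$ that [12] reports for the recent subexponential algorithms.
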